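\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.4cm,vmargin=3.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\kk}{{\mathbf{k}}}
\newcommand{\bE}{{\mathbf{E}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\RG}{{\mathrm{R}\Gamma}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MS}{SS}
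\DeclareMathOperator{\ms}{ss}

\title{On the homogenization of periodic contact Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\labelenumi}{(\roman{enumi})}

\maketitle

\begin{abstract}
We prove that the variational (minimax) solutions of the Hamilton--Jacobi equation $\partial_tu+H(t/\eps,x/\eps,u/\eps,D_xu)=0$, where $H$ is periodic in its first three arguments, converge to the variational solution of an effective equation. No convexity is assumed. This extends Viterbo's symplectic homogenization to \emph{contact} Hamiltonians, both compactly supported and coercive, although in the latter case the slopes of the characteristics may grow exponentially. The error is $O(\eps)$ uniformly in time, and this order is optimal.
\end{abstract}

\section{Introduction and results}

A contact Hamiltonian on $J^1\R^n=\R^n\times\R\times\R^n$ is a smooth function $H(t,x,u,p)$. Its flow is given by the equations
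$$\dot x=H_p\,,\qquad \dot u=p\cdot H_p-H\,,\qquad \dot p=-H_x-pH_u\,,$$
whose solutions are the characteristics of the Cauchy problem $\partial_tu+H(t,x,u,D_xu)=0$, $u(0,\cdot)=g$. The flow carries the $1$-jet of $g$ to a Legendrian submanifold which need not remain a graph. The \emph{variational solution} $S_H^tg$, introduced by Chaperon and Sikorav \cite{Chaperon}, is a function cut out of the front of this Legendrian by a homological rule, which we recall in subsection \ref{section_prelim}. When $H$ is not convex in $p$, it differs in general from the viscosity solution.

The homogenization problem asks whether the variational solutions $u^\eps$ of
\begin{equation}\label{eq_HJ}
\partial_tu^\eps+H\Big(\frac t\eps,\frac x\eps,\frac{u^\eps}\eps,D_xu^\eps\Big)=0\,,\qquad u^\eps(0,\cdot)=g\,,
\end{equation}
have a limit as $\eps\to0$. Viterbo \cite{Viterbo_hom} answered it for Hamiltonians independent of $u$, that is, for Hamiltonian flows on $T^*\T^n$. Here we answer it for contact flows on $T^*\T^n\times S^1$. We write $\br p=\sqrt{1+|p|^2}$ and use the following terms.

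\begin{defin}
A contact Hamiltonian $H$ is \emph{periodic} if it is $1$-periodic in each of $t,x_1,\dots,x_n,u$. It is \emph{complete} if all the characteristics starting at $t=0$ exist for all $t\geq0$. It is \emph{coercive} if $H\geq a\br p-b$ for some $a,b>0$.
\end{defin}

\noindent Completeness is needed only for the variational solution to be defined.

\begin{thm}\label{thm_main_1}
Let $H$ be periodic, complete and coercive. There is a continuous function $\ol H\colon\R^n\to\R$ such that for every $L$-Lipschitz function $g$ on $\R^n$ the variational solution of \eqref{eq_HJ} satisfies
$$\big|u^\eps(t,x)-S^t_{\ol H}\,g(x)\big|\leq K\eps\qquad\text{for all }\eps>0,\ t\geq0,\ x\in\R^n\,.$$
The constant $K$ depends only on $n,a,b,L$ and $\max_{|p|\leq L+1}|H|$.
\end{thm}

\noindent Here $S^t_{\ol H}\,g$ is the variational solution of $\partial_tu+\ol H(D_xu)=0$.

\begin{exam}\label{exam_growth}
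The theorem applies to $H=h(p)+W(t,x,u)$, where $W$ is periodic and $h$ is any smooth function of at least linear growth, such as $(|p|^2-1)^2$. If $h(p)=|p|$ for $|p|\geq1$ and $W=-\sin2\pi u$, then $\dot p=2\pi p$ on the forward invariant set $\{u=0,\,|p|\geq1\}$. Thus even for an autonomous $H$ no single cutoff in $p$ is valid for all times.
\end{exam}

\begin{exam}
For $H=\br p+\cos2\pi t$ and $g=0$ we have $u^\eps=-t-\frac\eps{2\pi}\sin(2\pi t/\eps)$, so the order $\eps$ cannot be improved. The Hamiltonian $H=p_1\sin2\pi x_2$ is periodic and complete, and for $g=x_1$ the solutions $u^\eps=x_1-t\sin(2\pi x_2/\eps)$ do not converge. So coercivity cannot simply be omitted.
\end{exam}

\begin{rem}
To our knowledge, the convergence of $u^\eps$ had not been established for nonconvex Hamiltonians depending on $u$, even without a rate. Three lines of earlier work come closest.

The first is Viterbo's theorem. Its proof uses a bound on the slopes and the triangle inequality for spectral invariants, which reflects the symmetry $u\mapsto u+c$. In the contact case only integer shifts survive, and the triangle inequality holds only after rounding, as Sandon showed \cite{Sandon}. On this basis Zapolsky \cite{Zapolsky} defined asymptotic spectral numbers for contactomorphisms of $T^*N\times S^1$. These do not by themselves control the solutions.

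The second concerns viscosity solutions of \eqref{eq_HJ}. Their convergence is a theorem of Imbert and Monneau \cite{IM}, and a rate was obtained by Achdou and Patrizi \cite{AP}. For convex $H$ the rate $O(\eps)$ is due to Tran and Yu \cite{TY} without dependence on $u$, and to Mitake, Ni and Tran \cite{MNT} with it. These results rest on the maximum principle or on an optimal control formula. Variational solutions of nonconvex equations have no such description, and do not even form a semigroup.

The third is Viterbo's conjectured bound on the spectral norm of Lagrangians in the unit codisk bundle of $\T^n$, proved in \cite{Shelukhin,GVichery,Viterbo_red}. Our main estimate is of this kind. The direct analogue of that bound for Legendrians in a jet space is false, by work of Dimitroglou Rizell \cite{DR}. We show that periodicity in $u$ restores such an estimate, and that coercivity can replace the bound on the slopes.
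\end{rem}

Our second result treats compactly supported contact isotopies of $T^*\T^n\times S^1$. At whole periods the error is then independent of both the Hamiltonian and the initial datum.

\begin{thm}\label{thm_main_2}
Let $H$ be periodic and vanish for $|p|\geq R$. There is a continuous function $\ol H\colon\R^n\to\R$ such that for every Lipschitz $g$, and all $\eps>0$, $t\geq0$, $x\in\R^n$,
$$\big|u^\eps(t,x)-S^t_{\ol H}\,g(x)\big|\leq \big(K+2\{t/\eps\}\max|H|\big)\,\eps\,,$$
where $\{\cdot\}$ is the fractional part and $K$ depends only on $n$ and $R$.
\end{thm}

\subsection{Preliminaries and notations}\label{section_prelim}

We define variational solutions by means of sheaves, for which our reference is \cite{KS}. Fix a field $\kk$; none of the constants depends on it. Let $Y=\R^n\times\R$, with points $y=(x,u)$ and covectors $\zeta=(\xi,\eta)$. By a sheaf we mean an object of the bounded derived category of sheaves of $\kk$-vector spaces, and $\MS$ denotes its microsupport. Let $T_c$ be the direct image under $(x,u)\mapsto(x,u+c)$. For a function $g$ on $\R^n$ put
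$$E_g=\kk_{\{u\geq g(x)\}}\,.$$
If $g$ is $L$-Lipschitz, then $\MS(E_g)\subset\{|\xi|\leq L\eta\}$. For $g(x)=p\cdot x+c$ we write $E_{p,c}$ and call this sheaf a \emph{plane wave}.

A periodic Hamiltonian $H$ is \emph{admissible} if for large $|p|$ it equals $\alpha\br p+\beta$ with $\alpha,\beta\in\R$. In this case put $\wh H=\eta H(t,x,u,-\xi/\eta)$ for $\eta>0$ and $\wh H=\alpha|\zeta|+\beta\eta$ for $\eta\leq0$. This is a smooth homogeneous function on $T^*Y\setminus0$. The flow $\psi^t$ of $\dot y=-\wh H_\zeta$, $\dot\zeta=\wh H_y$ is complete by periodicity. It preserves $\{\eta>0\}$, where it lifts the contact flow of $H$ via $p=-\xi/\eta$.

We use the theorem of Guillermou, Kashiwara and Schapira \cite[Proposition 3.2 and Theorem 3.7]{GKS} in the following form. A homogeneous Hamiltonian isotopy $\psi^t$ with Hamiltonian $\wh H$ has a quantization $\mathcal K$. This is a locally bounded complex on $Y\times Y\times\R$, determined up to isomorphism by its microsupport and by the condition that $\mathcal K_0$ is the constant sheaf on the diagonal. Both projections of its support to $Y\times\R$ are proper. Convolution with $\mathcal K_t$ is an equivalence which moves the nonzero part of the microsupport by $\psi^t$. For a sheaf $F$ on $Y$, the nonzero covectors in $\MS(\mathcal K\circ F)\subset T^*(Y\times\R)$ are of the form $(y,\zeta,t,\sigma)$ with
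\begin{equation}\label{eq_movie}
(y,\zeta)\in\psi^t(\MS(F)\setminus0)\,,\qquad\sigma=\wh H_t(y,\zeta)\,.
\end{equation}
By uniqueness, quantization respects composition, inversion and symmetries of isotopies.

For admissible $H$ let $\Phi_H^t$ be convolution with $\mathcal K_t$. Periodicity in time gives $\Phi_H^{t+1}\cong\Phi_H^t\Phi_H^1$. The constant Hamiltonian $c$ gives $T_{-ct}$. The Hamiltonian $\br p$ gives operators $U_t$, which commute with all translations; for $t\geq0$ the kernel of $U_t$ is $\kk_{\{|y-y'|\leq t\}}$ \cite[Example 3.10]{GKS}.

Let $\cG$ be the group of operators generated by all the $\Phi_H^t$. Each $\Theta\in\cG$ commutes with the translations by $\Z^{n+1}$. By periodicity and properness its kernel is bounded, and is supported within a finite distance of the diagonal. Since $\mathcal K\circ\kk_Y$ is constant by \eqref{eq_movie}, we have $\Theta\kk_Y\cong\kk_Y$, and hence $\RG(Y;\Theta F)\cong\RG(Y;F)$ naturally in $F$.

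Let $\cC$ be the class of sheaves $\Theta E_g$ with $\Theta\in\cG$ and $g$ Lipschitz. For $F\in\cC$ the set $\MS(F)\setminus0$ lies in $\{\eta>0\}$, and we denote its image in $J^1\R^n$ by $\ms(F)$. Moreover $\RG(Y;F)\cong\kk$. If $s$ generates $H^0(Y;F)$, the \emph{selector} of $F$ is
$$\ell(F,x)=\inf\{u\,|\,\text{the germ of }s\text{ at }(x,u)\text{ is nonzero}\}\,.$$
Its graph lies in the front, that is, in the projection of $\ms(F)$ to $Y$, because $F$ is locally constant elsewhere. When $F$ comes from a generating family, its stalks are the relative cohomologies of the sublevel sets and $\ell$ is the usual minimax; see \cite{Vichery}. We will not use generating families.

For arbitrary sheaves on $Y$ we write $F\pre G$ if some morphism $F\to G$ induces an isomorphism on $\RG(Y;\cdot)$. This relation is transitive and is preserved by $\cG$. If $g\leq g'$ then $E_g\pre E_{g'}$. For $F,G\in\cC$,
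$$F\pre G\ \Longrightarrow\ \ell(F,\cdot)\leq\ell(G,\cdot)\,,\qquad \ell(T_cF,\cdot)=\ell(F,\cdot)+c\,,\qquad\ell(E_g,\cdot)=g\,.$$

Now let $H$ be periodic and complete. The characteristics starting in $\{|p|\leq L\}$ remain in some region $\{|p|\leq R\}$ for $0\leq t\leq N$. An admissible Hamiltonian $H'$ equal to $H$ on $\{|p|\leq R+1\}$ is called an \emph{$(L,N)$-truncation} of $H$. For $L$-Lipschitz $g$ and $0\leq t\leq N$ the variational solution is
$$S_H^tg=\ell(\Phi^t_{H'}E_g,\cdot)\,.$$
It does not depend on the truncation, by theorem \ref{thm_properties}(i) below. The same statement shows that smooth functions $h,h'$ of $p$ alone satisfy
\begin{equation}\label{eq_integrable}
|S^t_hg-S^t_{h'}g|\leq t\max_{|p|\leq L}|h-h'|\,.
\end{equation}
As in \cite{Viterbo_hom}, this defines $S_h^tg$ for continuous $h$ by approximation.

Finally, dilating $(t,x,u)$ turns \eqref{eq_HJ} into the equation with $\eps=1$. Thus
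\begin{equation}\label{eq_scaling}
u^\eps(t,x)=\eps\,\big(S_H^{t/\eps}g_\eps\big)(x/\eps)\,,\qquad g_\eps(x)=g(\eps x)/\eps\,.
\end{equation}
The function $g_\eps$ has the same Lipschitz constant as $g$. A Hamiltonian depending on $p$ alone is invariant under dilations, so for it the right-hand side of \eqref{eq_scaling} does not depend on $\eps$.

\subsection{Proofs of main results}

Everything we need from sheaf theory is collected in the next statement, which is proved in section \ref{section_sheaves}.

\begin{thm}\label{thm_properties}
The action of $\cG$ on $\cC$ has the following properties.
\begin{enumerate}
\item Let $H,H'$ be admissible and $F\in\cC$. Suppose that $H_t\geq H'_t$ on $\ms(\Phi_H^tF)$ for all $t\in[0,N]$, or that $H_t\geq H'_t$ on $\ms(\Phi_{H'}^tF)$ for all $t\in[0,N]$. Then $\Phi^N_HF\pre\Phi^N_{H'}F$.
\item For $\Theta\in\cG$ there is $D>0$ such that $\ell(\Theta E_g,0)$ depends only on the restriction of $g$ to $\{|x|\leq D\}$.
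\item Let $F=\Theta E_{p,0}$ with $\Theta\in\cG$. Suppose that $T_{-A}F\pre U_rF$ for some $A\in\N$ and $r\geq\br p$. Then
$$E_{p,c-C}\pre F\pre E_{p,c+C}\,,\qquad\text{where }c=\ell(F,0)\,,\quad C=n(A+2)+1\,.$$
\item Let $\Theta\in\cG$ and let $C$ be a positive integer such that $E_{p,c-C}\pre\Theta E_{p,c}\pre E_{p,c+C}$ for all $|p|<L+1$ and $c\in\R$. Then every $L$-Lipschitz $g$ satisfies
$$E_{g-C'}\pre\Theta E_g\pre E_{g+C'}\,,\qquad\text{where }C'=4(n+1)C\,.$$
\end{enumerate}
\end{thm}

\noindent Comparison with constant Hamiltonians in (i) gives an estimate we will use several times. If $\ms(F)\subset\{|p|\leq L\}$ and $|H|\leq M$ for $|p|\leq L$, then
\begin{equation}\label{eq_speed}
T_{-tM}F\pre\Phi^t_HF\pre T_{tM}F\qquad(t\geq0)\,.
\end{equation}

Both main theorems follow from one lemma, which says that a flow homogenizes as soon as it keeps plane waves uniformly flat. Let $c_k(p)$ be the value at $t=k$, $x=0$ of the variational solution for $H$ with initial datum $p\cdot x$.

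\begin{lemma}\label{lemma_key}
Let $H$ be periodic and complete, let $L>0$, and let $C$ be a positive integer. Assume that for each $N\in\N$ there is an $(L+1,N)$-truncation of $H$ whose time-one operator $\Phi$ satisfies
\begin{equation}\label{eq_flat}
E_{p,c_k(p)-C}\pre\Phi^kE_{p,0}\pre E_{p,c_k(p)+C}\qquad\text{for }|p|\leq L+1,\ k=0,\dots,N\,.
\end{equation}
Then $\ol H(p)=-\lim_kc_k(p)/k$ exists and is continuous on $\{|p|\leq L+1\}$. For $L$-Lipschitz $g$ and $t\geq0$ we have
$$|S_H^tg-S_{\ol H}^t\,g|\leq4(n+1)(2C+3)+1+2\{t\}M\,,\qquad M=\max_{|p|\leq L}|H|\,.$$
\end{lemma}

\begin{proof}
At each step we take $N$ larger than all the times which occur in it. Since $\Phi$ commutes with integer shifts, for real $c$ we have
\begin{equation}\label{eq_round}
T_{\lfloor c\rfloor}\Phi^kE_{p,0}\pre\Phi^kE_{p,c}\pre T_{\lceil c\rceil}\Phi^kE_{p,0}\,.
\end{equation}
Apply $\Phi^k$ to \eqref{eq_flat} written for $l$, use \eqref{eq_round}, and take selectors at $0$. The result is $|c_{k+l}-c_k-c_l|\leq C+1$. Hence the limit exists, and
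\begin{equation}\label{eq_ck}
|c_k(p)+k\ol H(p)|\leq C+1\,.
\end{equation}
By \eqref{eq_speed}, $|\ol H(p)|\leq M$ for $|p|\leq L$.

Fix $k$ and let $D$ be given by theorem \ref{thm_properties}(ii) for $\Phi^k$. If $|p'-p|\leq1/D$, then on $\{|x|\leq D\}$ the function $p'\cdot x$ agrees with a Lipschitz function lying between $p\cdot x-1$ and $p\cdot x+1$. Therefore $|c_k(p')-c_k(p)|\leq1$, and so $|\ol H(p')-\ol H(p)|\leq(2C+3)/k$. This proves that $\ol H$ is continuous.

Now put $k=\lfloor t\rfloor$. Choose a smooth compactly supported $h(p)$ with $k|h-\ol H|\leq1$ on $\{|p|\leq L+1\}$, and let $\Psi=\Phi_h^k$. Comparing $h$ with the constant $h(p)$ gives $\Psi E_{p,c}\pre E_{p,c-kh(p)}\pre\Psi E_{p,c}$. Together with \eqref{eq_flat}, \eqref{eq_round} and \eqref{eq_ck}, this shows that $\Theta=\Psi^{-1}\Phi^k$ satisfies the hypothesis of theorem \ref{thm_properties}(iv) with the constant $2C+3$. Applying $\Psi$ to the conclusion, we obtain
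\begin{equation}\label{eq_sheaves}
T_{-C'}\Psi E_g\pre\Phi^kE_g\pre T_{C'}\Psi E_g\,,\qquad C'=4(n+1)(2C+3)\,.
\end{equation}
The flow of $h$ preserves $p$, so \eqref{eq_speed} applies to the two outer sheaves. Run the truncated flow for the remaining time $\{t\}$ and take selectors. This gives
$$|S_H^tg-S_h^kg|\leq C'+\{t\}M\,.$$
By \eqref{eq_integrable} we have $|S_h^kg-S^k_{\ol H}\,g|\leq1$. Lastly, \eqref{eq_speed} applied to smooth approximations of $\ol H$ gives $|S^k_{\ol H}\,g-S^t_{\ol H}\,g|\leq\{t\}M$. The three estimates add up to the claim.
\end{proof}

\begin{proof}[Proof of theorems \ref{thm_main_1} and \ref{thm_main_2}]
By \eqref{eq_scaling} it suffices to take $\eps=1$. The numbers $c_k(p)$ do not depend on $L$, so lemma \ref{lemma_key} will produce one function $\ol H$ on all of $\R^n$. We have to verify \eqref{eq_flat}.

We begin with theorem \ref{thm_main_1}. We may assume that $b$ is an integer. Choose an integer $M'\geq\max_{|p|\leq L+1}|H|$. As truncations we take
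$$H'=\chi(p)H+(1-\chi(p))(a\br p-b)\,,$$
where $\chi$ has compact support, $0\leq\chi\leq1$, and $\chi=1$ on a sufficiently large ball. All of them satisfy $H'\geq a\br p-b$. Let $\Phi=\Phi^1_{H'}$, $|p|\leq L+1$ and $F=\Phi^kE_{p,0}$.

We estimate $\Phi^{k+1}E_{p,0}$ in two ways, placing the extra period first and then last. By \eqref{eq_speed}, $T_{-M'}E_{p,0}\pre\Phi E_{p,0}$, and applying $\Phi^k$ gives $T_{-M'}F\pre\Phi F$. On the other hand, theorem \ref{thm_properties}(i) gives $\Phi F\pre T_bU_aF$, however large the slopes of $F$ may be. Hence
$$T_{-(M'+b)}F\pre U_aF\,.$$
Iterating $j=\lceil(L+2)/a\rceil$ times, we get $T_{-A}F\pre U_{ja}F$ with $A=j(M'+b)$ and $ja\geq\br p$. Theorem \ref{thm_properties}(iii) now gives \eqref{eq_flat} with $C=n(A+2)+1$. This constant is independent of $k$ and of the truncation, which proves theorem \ref{thm_main_1}.

In theorem \ref{thm_main_2} the Hamiltonian is its own truncation. Let again $F=\Phi^kE_{p,0}$. If $|p|>R$, comparison with the zero Hamiltonian gives $E_{p,0}\pre F\pre E_{p,0}$. If $|p|\leq R$, then $\ms(F)$ lies in the invariant region of slopes at most $R$. There the Hamiltonian generating $U_t$ is at most $r=\sqrt{1+R^2}$. So \eqref{eq_speed} gives $T_{-A}F\pre U_rF$ with $A=\lceil1+R^2\rceil$. By theorem \ref{thm_properties}(iii), \eqref{eq_flat} holds for all $p$ with $C=n(A+2)+1$.
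\end{proof}

\subsection{Discussion}

Let $\cG_R\subset\cG$ be the subgroup generated by the flows of periodic Hamiltonians vanishing for $|p|\geq R$. The last paragraph of the proof applies to every element of $\cG_R$. The first step in the proof of lemma \ref{lemma_key} then applies to every product of two elements, and gives the following.

\begin{coroll}
For each $p\in\R^n$ the function $\Theta\mapsto-\ell(\Theta E_{p,0},0)$ is a quasi-morphism on $\cG_R$, with defect bounded in terms of $n$ and $R$. Its homogenization takes the value $\ol H(p)$ at $\Phi^1_H$.\qed
\end{coroll}

\noindent Thus $-\ol H(p)$ is a translation number, as for a circle map. For the corresponding functions on Hamiltonian groups see \cite{MVZ,Shelukhin}.

Estimate \eqref{eq_sheaves} compares the sheaves themselves, and not only their selectors. This is how we get around the lack of a semigroup property: sheaves evolve by a group action, and the selector is taken only at the end. For the same reason the argument makes no claim about viscosity solutions of nonconvex equations. It also leaves open the case of Hamiltonians which tend to infinity more slowly than $|p|$.

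Several ingredients have precedents. Comparing a sheaf with all its translates is the idea behind the proofs of the spectral bound by Guillermou and Vichery \cite{GVichery} and by Viterbo \cite{Viterbo_red}. Passing from fiberwise to global torsion, at the cost of a factor depending on the dimension, appears in \cite{GVichery,GViterbo}. The ordering of integer translates is the Birkhoff property of Aubry--Mather theory, compare \cite{CL}. Deducing regularity in space from regularity in time by coercivity is a standard step for viscosity solutions.

\section{Sheaves and plane waves}\label{section_sheaves}

Throughout this section $e=(0,1)\in Y$ is the vertical unit vector.

\subsection{Definitions and first properties}

For a closed set $W\subset Y$ let $q,m\colon Y\times W\to Y$ be the maps $q(y,w)=y$ and $m(y,w)=y+w$. For a sheaf $F$ on $Y$ put
$$F^W=\mathrm Rq_*m^{-1}F\,,\qquad\text{so that}\qquad\Hom(G,F^W)=\Hom(q^{-1}G,m^{-1}F)\,.$$
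There are restriction morphisms $F^W\to F^{W'}$ for $W'\subset W$, and a Mayer--Vietoris triangle for a union of two closed sets. For a point $w$ the sheaf $F^w$ is a translate of $F$, and $F^{w-ce}=T_cF^w$. For the closed ball $W$ of radius $r$ about the origin, $F^W=U_rF$.

If $W$ is convex and nonempty, then $\RG(Y;F^W)=\RG(Y;F)$ by homotopy invariance, compatibly with restrictions. Hence $F\mapsto F^W$ preserves $\pre$, and $F^W\pre F^{W'}$ for nonempty convex $W'\subset W$. If $W$ is a linear subspace and $\lambda\colon Y\to Y/W$ is the projection, base change along submersions gives
$$F^W=\lambda^{-1}\mathrm R\lambda_*F\,.$$
It also gives $(F^W)^{W'}=F^{W\oplus W'}$ for independent subspaces $W,W'$.

A sheaf $G$ on $Z\times\R$, where $Z$ is a manifold, will be called \emph{monotone} if the restriction
$$\RG(\{z\}\times[u-c,u];G)\to G_{(z,u)}$$
is an isomorphism for all $z,u$ and all $c\geq0$. In the notation above, this says that $G^{[-c,0]e}\to G$ is an isomorphism. Monotone sheaves form a triangulated subcategory. It contains the sheaves with microsupport in $\{\eta\geq0\}$, by the microlocal cut-off lemma \cite[Proposition 5.2.3]{KS}; see also \cite{GS}. In particular it contains $\cC$.

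For monotone $G$, restriction to the other endpoint of the interval defines Tamarkin's morphism \cite{GS}
$$\tau_c\colon G\cong G^{[-c,0]e}\to T_cG\,.$$
It is natural in $G$, it satisfies $\tau_{c+c'}=T_c(\tau_{c'})\circ\tau_c$, and it induces an isomorphism on global cohomology. It takes the germ of a global class at $(z,u)$ to its germ at $(z,u-c)$.

\begin{lemma}\label{lemma_factor}
Let $G$ be a monotone sheaf on $Z\times\R$ whose support lies above the graph of a continuous function. Let $f\colon Z\to\R$ be continuous. If $s\colon\kk_{Z\times\R}\to G$ restricts to zero on the graph of $f$, then $s$ factors through $\kk_{\{u\geq f\}}$.
\end{lemma}

\begin{proof}
The projection $\{u\leq f\}\to Z$ is proper on the support of $G$. By monotonicity and proper base change, restriction from $\{u\leq f\}$ to the graph is an isomorphism on the cohomology of $G$. So $s$ vanishes on $\{u<f\}$, which means that its composition with $\kk_{\{u<f\}}\to\kk_{Z\times\R}$ is zero.
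\end{proof}

The next lemma is our substitute for the missing symmetry $u\mapsto u+c$.

\begin{lemma}\label{lemma_rigid}
Let $\Theta\in\cG$, and let $F_1,F_2$ be translates of $\Theta E_{p,c}$ by vectors of $\Z^{n+1}$. A morphism $F_1\to F_2$ which vanishes on $H^0(Y;\cdot)$ is zero.
\end{lemma}

\begin{proof}
We have $F_i\cong\Theta E_{p,c_i}$ for some $c_i$. As $\Theta$ is an equivalence preserving global cohomology, we may assume that it is the identity. The claim then holds because $\kk_Y\to E_{p,c_1}$ is an epimorphism of ordinary sheaves.
\end{proof}

\begin{prop}\label{prop_comparison}
Statements (i) and (ii) of theorem \ref{thm_properties} hold.
\end{prop}

\begin{proof}
(i) This is the construction of continuation morphisms in \cite{GKS}. Let $\psi^t,\psi'^t$ be the homogeneous flows, and assume the first alternative. The isotopy $(\psi'^t)^{-1}\psi^t$ has the Hamiltonian $(\wh H_t-\wh H'_t)\circ\psi'^t$, which is nonnegative along the trajectory of $\MS(F)\setminus0$. Reparametrize time so that the isotopy is stationary outside $(0,N)$, and let $\cF$ be the sheaf on $Y\times\R$ obtained by applying its quantization to $F$.

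By \eqref{eq_movie}, $\MS(\cF)\subset\{\sigma\geq0\}$. So $\cF$ is monotone in the time variable, and we get a morphism
$$(\Phi^N_{H'})^{-1}\Phi^N_HF=\cF_N\to\cF_0=F\,.$$
Applying the quantization to a generator $\kk_Y\to F$ gives a class in $H^0(Y\times\R;\cF)$ which restricts to a generator at every time. Hence our morphism takes a generator to a generator, and $\Phi^N_HF\pre\Phi^N_{H'}F$. Under the second alternative, use $(\psi^t)^{-1}\psi'^t$ instead. Then $\sigma\leq0$, the morphism goes forward in time, and $F\pre(\Phi^N_H)^{-1}\Phi^N_{H'}F$.

(ii) Choose $D$ so that the kernel of $\Theta$ is supported within distance $D-1$ of the diagonal. Let $g=g'$ on $\{|x|\leq D\}$. Comparing both functions with $\min(g,g')$, we may assume that $g\leq g'$. Then $\Theta E_g\to\Theta E_{g'}$ takes a generator to a generator and is an isomorphism over $\{|x|<1\}$. So the selectors agree at $0$.
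\end{proof}

\subsection{Integer translates and the flatness of plane waves}

We first treat sheaves on a line.

\begin{lemma}\label{lemma_line}
Let $V$ be a monotone sheaf on $\R$ with support bounded below, and let $s\in H^0(\R;V)$. Assume that the infimum $c$ of the points where $s$ has a nonzero germ is finite. Then there are morphisms
$$\kk_{[c-1,\infty)}\to V\to\kk_{[c+1,\infty)}$$
under which $1\mapsto s\mapsto1$.
\end{lemma}

\begin{proof}
The first morphism is provided by lemma \ref{lemma_factor}. For the second, put $O=(c+1,\infty)$. The germ of $s$ at $c+1$ is nonzero, since $\tau$ takes it to the germs at all lower points.

By monotonicity, $\RG_c([c+1,d);V)=0$ for all $d>c+1$, and in the limit also for $d=\infty$. So the connecting map $H^0(V)_{c+1}\to H^1_c(O;V)$ is an isomorphism. The same is true for $\kk_\R$ in place of $V$. It follows that $s$ induces an injection $H^1_c(O;\kk)\to H^1_c(O;V)$. By Poincar\'e--Verdier duality, $\Hom(V|_O,\kk_O)=H^1_c(O;V)^*$, so $s|_O$ has a left inverse. Its adjoint is a morphism from $V$ to the direct image of $\kk_O$, which is $\kk_{[c+1,\infty)}$.
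\end{proof}

\begin{prop}\label{prop_flat}
Let $F=\Theta E_{p,0}$ with $\Theta\in\cG$, and let $T_{-A}F\pre U_rF$ with $A\in\N$ and $r\geq\br p$. Put $c=\ell(F,0)$ and $A'=n(A+2)$. Then $E_{p,c-A'-1}\pre F\pre E_{p,c+A'+1}$.
\end{prop}

\begin{proof}
By \eqref{eq_speed}, each generator of $\cG$ moves the plane waves of slope $p$ by a bounded amount with respect to $\pre$. The same then holds for inverses and products, so $c$ is finite.

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. The vectors $w_i=(e_i,p_i)$ span the hyperplane $\Pi=\{u=p\cdot x\}$. Fix $i$, write $w=w_i$, and let $J_j$ be the segment $[jw,(j+1)w]$, for $j\in\Z$.

\emph{Step 1: segments.} Since $|w|\leq r$, we have $T_{-A}F\pre U_rF\pre F^{J_0}$. By translation, $T_{-A}F^{jw}\pre F^{J_j}$. Let $\delta_j\in[0,1)$ be the fractional part of $jp_i$. The vector $v_j=jw-\delta_je$ lies in $\Z^{n+1}$, so $F^{v_j}\cong\Theta\big((E_{p,0})^{v_j}\big)=\Theta E_{p,\delta_j}$. Therefore
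$$F\pre F^{v_j}=T_{\delta_j}F^{jw}\pre T_1F^{jw}\,.$$
Put $P=T_{-A-1}F$. We have shown that $P\pre F^{J_j}$ for every $j$. The spaces $H^0(Y;P)$ and $H^0(Y;F^{J_j})$ are all identified with the line $H^0(Y;F)$. So we can choose morphisms $f_j\colon P\to F^{J_j}$ which induce the identity of this line.

\emph{Step 2: lines.} Let $d_j\colon P\to F^{jw}$ be the difference of the restrictions of $f_j$ and $f_{j-1}$ to the common endpoint of $J_j$ and $J_{j-1}$. It vanishes on $H^0(Y;\cdot)$. The source and the target of $\tau_{\delta_j}\circ d_j\colon P\to F^{v_j}$ are integer translates of $F$, so this morphism is zero by lemma \ref{lemma_rigid}. Hence $\tau_1\circ d_j=0$. By naturality, $d_j\circ\tau_1=0$ on $T_{-1}P$.

Thus the morphisms $f_j\circ\tau_1\colon T_{-1}P\to F^{J_j}$ agree at all the endpoints. Let $W_0$ and $W_1$ be the unions of the $J_j$ with even and with odd $j$. Their union is $\R w$ and their intersection is $\Z w$. For $W=W_0,W_1,\Z w$, the space $\Hom(T_{-1}P,F^W)$ is the product of the corresponding spaces for the components of $W$. The Mayer--Vietoris sequence therefore gives a morphism $T_{-1}P\to F^{\R w}$ whose restriction to $J_0$ is $f_0\circ\tau_1$. Consequently
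$$T_{-A-2}F\pre F^{\R w_i}\qquad\text{for }i=1,\dots,n\,.$$

\emph{Step 3: the hyperplane.} Let $\Pi_i$ be the span of $w_1,\dots,w_i$. Applying $(\cdot)^{\Pi_{i-1}}$ to the last relation gives $T_{-A-2}F^{\Pi_{i-1}}\pre F^{\Pi_i}$. Hence $T_{-A'}F\pre F^\Pi$. Now $F^\Pi=\lambda^{-1}V$, where $\lambda(x,u)=u-p\cdot x$ and $V=\mathrm R\lambda_*F$. So there are morphisms
\begin{equation}\label{eq_through}
T_{-A'}F\to\lambda^{-1}V\to F
\end{equation}
which match the generators of $H^0(Y;\cdot)$; the second is the restriction from $\Pi$ to $0$.

Let $V_0$ be the restriction of $F$ to the line $\{x=0\}$, and let $s_0$ be the restriction of the generator. On this line $\lambda$ is the identity, so \eqref{eq_through} restricts to $T_{-A'}V_0\to V\to V_0$. These morphisms take $s_0$ to a generator of $H^0(\R;V)$, and that generator to $s_0$. Lemma \ref{lemma_line} applies to $(V_0,s_0)$. Composing with its morphisms and pulling back by $\lambda$, we obtain
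$$E_{p,c-1-A'}\pre\lambda^{-1}V\pre E_{p,c+1}\,.$$
Together with \eqref{eq_through}, this proves the proposition.
\end{proof}

\subsection{From plane waves to Lipschitz data}

We write $E_g$ as a superposition of plane waves. Let $B=\{|p|<L+1\}$ and $Q=B\times\R$. On $Z=Q\times\R^n$ consider the function $f(p,c,x)=p\cdot x+c$, and on $Q\times Y=Z\times\R$ the sheaf
$$\bE=\kk_{\{u\geq f\}}\,.$$
Its restriction over $(p,c)\in Q$ is $E_{p,c}$. Given an $L$-Lipschitz $g$, define
$$\iota\colon\R^n\times B\times Y\to Q\times Y\,,\qquad \iota(x',p,y)=(p,\,g(x')-p\cdot x',\,y)\,,$$
and let $\pi\colon\R^n\times B\times Y\to Y$ be the projection. For a sheaf $G$ on $Q\times Y$ put
$$I(G)=\mathrm R\pi_!\,\iota^{-1}G\,[n]\,.$$
Elements of $\cG$ act on sheaves on $Q\times Y$ by convolution in the variable $y$. By base change, this action commutes with $I$ and with restriction to points of $Q$. For the same reason $I$ preserves monotone sheaves and commutes with $\tau_c$.

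\begin{lemma}\label{lemma_superposition}
We have $I(\bE)\cong E_g$.
\end{lemma}

\begin{proof}
The sheaf $\iota^{-1}\bE$ is the constant sheaf on $\Sigma=\{u\geq g(x')+p\cdot(x-x')\}$. Let
$$\Sigma'=\{(x',x,u)\,|\,u\geq g(x')+(L+1)|x-x'|\}\,.$$
The fiber of $\Sigma$ over a point of $\Sigma'$ is all of $B$. Over any other point $(x',x,u)$ it is empty or homeomorphic to a closed half-space, and so has no compactly supported cohomology. Thus the restriction $\kk_\Sigma\to\kk_{\Sigma'\times B}$ becomes an isomorphism after integration over $B$, and the result is $\kk_{\Sigma'}[-n]$.

The projection $\Sigma'\to Y$ is proper, its image is $\{u\geq g(x)\}$, and its nonempty fibers are star-shaped about $x'=x$. So the direct image of $\kk_{\Sigma'}$ is $E_g$.
\end{proof}

\begin{prop}\label{prop_lipschitz}
Let $\Theta\in\cG$ and let $C$ be a positive integer such that $E_{p,c-C}\pre\Theta E_{p,c}\pre E_{p,c+C}$ for all $(p,c)\in Q$. Then $E_{g-C'}\pre\Theta E_g$, where $C'=4(n+1)C$.
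\end{prop}

\begin{proof}
Put $G=\Theta\bE$. This sheaf is monotone, because its restrictions $\Theta E_{p,c}$ are. Its support lies above the graph of $f$ minus a constant. Let $s\colon\kk_{Z\times\R}\to G$ be obtained by applying $\Theta$ to $\kk_{Z\times\R}\to\bE$. Over each point of $Q$ it restricts to a generator.

\emph{Step 1: vanishing on stalks.} By assumption there are morphisms
$$\Theta E_{p,c}\to E_{p,c+C}\to T_{2C}\Theta E_{p,c}$$
whose composition is nonzero on $H^0(Y;\cdot)$. By lemma \ref{lemma_rigid}, $\tau_{2C}$ is a multiple of this composition. The middle sheaf vanishes where $u\leq f$. Hence $\tau_{2C}\colon G\to T_{2C}G$ is zero on the stalks at all points with $u\leq f$.

\emph{Step 2: a global morphism.} For $j\geq0$ let $G_j$ be the restriction of $G$ to the graph of $f-2Cj$, regarded as a sheaf on $Z$. Let $s_j\in H^0(Z;G_j)$ be the restriction of $s$. The morphisms $\tau_{2C}\colon G_j\to G_{j+1}$ take $s_j$ to $s_{j+1}$, and by step 1 they vanish on the cohomology sheaves.

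The hypercohomology spectral sequence filters $H^0(Z;G_j)$, with graded pieces that are subquotients of $H^i(Z;\mathcal H^{-i}G_j)$ for $0\leq i\leq\dim Z=2n+1$. Each of our morphisms is zero on the graded pieces, so it raises the filtration by one. Therefore $s_{2n+2}=0$. Since $2C(2n+2)=C'$, lemma \ref{lemma_factor} shows that $s$ factors through a morphism
$$\mu\colon T_{-C'}\bE\to G\,.$$

\emph{Step 3: the cone.} Let $X$ be the cone of $\mu$, and put $d=C+C'$. Over a point $(p,c)\in Q$ consider
$$E_{p,c-C'}\xrightarrow{\ \mu\ }\Theta E_{p,c}\longrightarrow E_{p,c+C}=T_dE_{p,c-C'}\xrightarrow{\ T_d\mu\ }T_d\Theta E_{p,c}\,.$$
All three morphisms are nonzero on $H^0(Y;\cdot)$. By lemma \ref{lemma_rigid}, the composition of any two consecutive ones is a nonzero multiple of $\tau_d$. So $\tau_d$ kills the kernel and the cokernel of $\mu$ on the cohomology sheaves, and $\tau_{2d}$ vanishes on the cohomology sheaves of $X$. Since $X$ is bounded, a sufficiently long composition of such morphisms is zero. Thus $\tau_{d'}\colon X\to T_{d'}X$ is zero for some $d'$.

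It follows that $\tau_{d'}$ is zero on $I(X)$ as well. But $\tau_{d'}$ induces an isomorphism on global cohomology, so $\RG(Y;I(X))=0$. By lemma \ref{lemma_superposition}, $I(\mu)$ is a morphism $E_{g-C'}\to\Theta E_g$, and its cone is $I(X)$. Hence $E_{g-C'}\pre\Theta E_g$.
\end{proof}

\subsection{Summary}

\begin{proof}[Proof of theorem \ref{thm_properties}]
Statements (i) and (ii) are proposition \ref{prop_comparison}, and (iii) is proposition \ref{prop_flat}. The first relation in (iv) is proposition \ref{prop_lipschitz}. For the second, apply $\Theta^{-1}$ to the hypothesis of (iv). Since $c$ is arbitrary, we see that $\Theta^{-1}$ satisfies the same hypothesis, so $E_{g-C'}\pre\Theta^{-1}E_g$. Now apply $T_{C'}\Theta$. As $C'$ is an integer, $T_{C'}$ commutes with $\Theta$, and we get $\Theta E_g\pre E_{g+C'}$.
\end{proof}

\noindent This completes the proofs of theorems \ref{thm_main_1} and \ref{thm_main_2}.

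\begin{thebibliography}{99}

\bibitem{AP}
Yves Achdou and Stefania Patrizi.
\newblock Homogenization of first-order equations with $u/\eps$-periodic Hamiltonian: rate of convergence as $\eps\to0$ and numerical methods.
\newblock {\em Mathematical Models and Methods in Applied Sciences}, 21, 2011.

\bibitem{CL}
Luis Caffarelli and Rafael de la Llave.
\newblock Planelike minimizers in periodic media.
\newblock {\em Communications on Pure and Applied Mathematics}, 54:1403--1441, 2001.

\bibitem{Chaperon}
Marc Chaperon.
\newblock Lois de conservation et g\'eom\'etrie symplectique.
\newblock {\em Comptes Rendus de l'Acad\'emie des Sciences, S\'erie I}, 312:345--348, 1991.

\bibitem{DR}
Georgios Dimitroglou Rizell.
\newblock Families of Legendrians and Lagrangians with unbounded spectral norm.
\newblock {\em Journal of Fixed Point Theory and Applications}, 24, 2022.

\bibitem{GKS}
St\'ephane Guillermou, Masaki Kashiwara, and Pierre Schapira.
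\newblock Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems.
\newblock {\em Duke Mathematical Journal}, 161:201--245, 2012.

\bibitem{GS}
St\'ephane Guillermou and Pierre Schapira.
\newblock Microlocal theory of sheaves and Tamarkin's non displaceability theorem.
\newblock In {\em Homological mirror symmetry and tropical geometry}. Springer, 2014.

\bibitem{GVichery}
St\'ephane Guillermou and Nicolas Vichery.
\newblock Viterbo's spectral bound conjecture for homogeneous spaces.
\newblock {\tt arXiv:2203.13700}.

\bibitem{GViterbo}
St\'ephane Guillermou and Claude Viterbo.
\newblock The singular support of sheaves is $\gamma$-coisotropic.
\newblock {\em Geometric and Functional Analysis}, 34, 2024.

\bibitem{IM}
Cyril Imbert and R\'egis Monneau.
\newblock Homogenization of first-order equations with $(u/\eps)$-periodic Hamiltonians. Part I: local equations.
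\newblock {\em Archive for Rational Mechanics and Analysis}, 187:49--89, 2008.

\bibitem{KS}
Masaki Kashiwara and Pierre Schapira.
\newblock {\em Sheaves on manifolds}.
\newblock Grundlehren der mathematischen Wissenschaften 292. Springer, 1990.

\bibitem{MNT}
Hiroyoshi Mitake, Panrui Ni, and Hung V. Tran.
\newblock Quantitative homogenization of convex Hamilton--Jacobi equations with $u/\eps$-periodic Hamiltonians.
\newblock Preprint, 2025.

\bibitem{MVZ}
Alexandra Monzner, Nicolas Vichery, and Frol Zapolsky.
\newblock Partial quasimorphisms and quasistates on cotangent bundles, and symplectic homogenization.
\newblock {\em Journal of Modern Dynamics}, 6:205--249, 2012.

\bibitem{Sandon}
Sheila Sandon.
\newblock Contact homology, capacity and non-squeezing in $\R^{2n}\times S^1$ via generating functions.
\newblock {\em Annales de l'Institut Fourier}, 61:145--185, 2011.

\bibitem{Shelukhin}
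Egor Shelukhin.
\newblock Symplectic cohomology and a conjecture of Viterbo.
\newblock {\em Geometric and Functional Analysis}, 32, 2022.

\bibitem{TY}
Hung V. Tran and Yifeng Yu.
\newblock Optimal convergence rate for periodic homogenization of convex Hamilton--Jacobi equations.
\newblock {\tt arXiv:2112.06896}.

\bibitem{Vichery}
Nicolas Vichery.
\newblock {\em Homog\'en\'eisation symplectique et applications de la th\'eorie des faisceaux \`a la topologie symplectique}.
\newblock PhD thesis, \'Ecole polytechnique, 2012.

\bibitem{Viterbo_hom}
Claude Viterbo.
\newblock Symplectic homogenization.
\newblock {\em Journal de l'\'Ecole polytechnique, Math\'ematiques}, 10:67--140, 2023.

\bibitem{Viterbo_red}
Claude Viterbo.
\newblock Inverse reduction inequalities for spectral numbers and applications.
\newblock {\tt arXiv:2203.13172}.

\bibitem{Zapolsky}
Frol Zapolsky.
\newblock Geometry of contactomorphism groups, contact rigidity, and contact dynamics in jet spaces.
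\newblock {\em International Mathematics Research Notices}, 2013.

\end{thebibliography}

\end{document}
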